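\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mms}{\mathrm{MMS}}

\begin{document}

\title{Coming Full Circle:\\ Optimal Maximin Share Guarantees on Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When indivisible items are arranged in a cycle and each agent must receive a contiguous arc, it may be impossible to give all agents their \emph{maximin share}. For goods, Lonc and Truszczynski showed that the largest fraction that can always be guaranteed lies between $(\sqrt5-1)/2\approx 0.618$ and $3/4$, and left its value open. We prove that the answer is $3/4$ for arbitrarily many agents with additive valuations. The same argument applies to chores, where we show that the optimal factor is $5/4$. In both cases an allocation can be found in polynomial time. In our proof, the agents' maximin partitions serve as supplies of disjoint pieces, and whatever obstructs a moving knife is used either to regroup the pieces or to find a better cut.
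\end{abstract}

\section{Introduction}

The \emph{maximin share} of an agent is the value that she can secure by splitting a resource into $n$ bundles, one for each agent, and taking the worst of them \citep{Budish11}. It is a standard benchmark for indivisible items, and it adapts readily to constraints on the bundles. A common constraint is contiguity: a research group wants adjacent offices, and a worker wants consecutive shifts. \citet{BouveretCeEl17} modeled this by placing the items on the vertices of a graph and requiring each bundle to be connected. They proved that every agent can receive her maximin share of goods if the graph is a tree, and that this can fail if the graph is a cycle.

The cycle is therefore the first graph for which one has to ask how much of the maximin share can be saved. It also arises naturally, for instance when dividing plots around a lake or the time slots of a weekly schedule. \citet{LoncTr20} studied this case in depth. They showed that each agent can be guaranteed a $(\sqrt5-1)/2\approx0.618$ fraction of her maximin share, that no fraction above $3/4$ can be guaranteed, and that $3/4$ is attainable if there are at most three distinct valuations. To our knowledge, the gap for general valuations has remained open; \citet{BlazejDeLo25} quote $0.618$ as the known guarantee. For chores, \citet{XiaoQiHu23} determined that the optimal factor for three agents is $7/6$, while the known guarantee for any number of agents is $3/2$.

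The source of the difficulty is easy to describe. Once the cycle has been cut open it becomes a path, along which a moving knife works well. However, the cut may destroy a bundle of an agent's maximin partition, and different agents want it in different places. The goal of this work is to determine the exact cost of this disagreement.

\subsection{Our contribution}

We determine the optimal guarantees for both goods and chores. After discussing earlier work in Section~\ref{sec:related} and giving the definitions in Section~\ref{sec:prelim}, we present the limiting examples in Section~\ref{sec:impossibility}. The example for goods is due to \citet{LoncTr20}, and we adapt it to show that no factor below $5/4$ is possible for chores.

Section~\ref{sec:main} contains our main results. We prove that every instance with goods admits an allocation giving each agent at least $3/4$ of her maximin share, and that every instance with chores admits an allocation costing each agent at most $5/4$ times her maximin share. Both results follow from a single proposition. In Section~\ref{sec:computing}, we show that these allocations can be computed in polynomial time, and we extend the result for goods to graphs with one cycle.

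Our approach has parallels in the work of \citet{ElkindSeSu23} on land division with separation. They fix a normalized maximin partition for each agent and select one piece per agent, taking the smallest first so that the other agents lose little. They also analyze a moving knife through a dichotomy: either the knife finds a suitable cut, or the pieces in its way form a stack that can be regrouped into new bundles. We establish a dichotomy of this kind on the cycle. We open the cycle at a place that suits as many agents as possible and repeatedly cut off the shortest acceptable piece. Whenever this process falls behind schedule, either the recent pieces can be regrouped so as to catch up, or two of them reveal a better place to open the cycle.

\section{Related Work}
\label{sec:related}

\subsection{Connected allocations}

\citet{BeiIgLu22} quantified the effect of connectivity on the maximin share, and \citet{BouveretCeLe19} initiated the study of chores on graphs. Approximate guarantees for goods are known on graphs without large induced stars \citep{Lonc23}, and on block graphs, cacti, and complete multipartite graphs \citep{BlazejDeLo25}. For cacti, which include all graphs with one cycle, the guarantee of \citet{BlazejDeLo25} is $1/2$. The survey by \citet{Suksompong21} covers these and other types of constraints.

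\subsection{Additional related work}

A different way to relax the maximin share is to increase the number of bundles in its definition. On a circle one additional bundle suffices, even if the pieces must be separated \citep{ElkindSeSu22}. The results of \citet{ElkindSeSu23} for land are also of this ordinal type, and they do not address cycles of indivisible items. Choosing disjoint pieces, one from each agent's partition, is an instance of the rainbow independent set problem \citep{AharoniBrKi23}.

Two further ingredients of our proof are classical. Cutting off the shortest acceptable piece is the moving-knife rule of \citet{DubinsSp61}, which \citet{BouveretCeEl17} adapted to maximin shares. Committing to an assignment only when Hall's condition \citep{Hall35} becomes tight is in the spirit of the lone divider method \citep{Kuhn67,AignerhorevSe22}.

\section{Preliminaries}
\label{sec:prelim}

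There are $n$ agents and $m$ items, and the items $1,\dots,m$ lie on a cycle in this order. An \emph{arc} is a set of cyclically consecutive items; it may be empty or contain all items. An \emph{allocation} is a partition of the items into $n$ arcs $A_1,\dots,A_n$, where agent $i$ receives $A_i$. Each agent $i$ has a nonnegative additive function $v_i$ on sets of items, which represents her value if the items are \emph{goods} and her cost if they are \emph{chores}.

\begin{definition}
Let $\Pi$ be the set of partitions of the items into $n$ arcs. The \emph{maximin share} of agent $i$ is
\[
\mms_i:=\max_{\mathbf P\in\Pi}\ \min_{P\in\mathbf P}v_i(P)\ \text{ for goods},
\qquad
\mms_i:=\min_{\mathbf P\in\Pi}\ \max_{P\in\mathbf P}v_i(P)\ \text{ for chores}.
\]
A partition attaining this value is a \emph{maximin partition} of agent $i$.
\end{definition}

It is convenient to unroll the cycle. We number the items by all integers, identifying numbers that are congruent modulo $m$. A \emph{position} is an integer $z$, viewed as the gap between items $z$ and $z+1$.

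\section{Impossibility Results}
\label{sec:impossibility}

We first record the limits on what can be achieved. Part (a) of the following theorem is due to \citet{LoncTr20}; we include a proof because part (b) uses the same construction.

\begin{theorem}
\label{thm:impossibility}
Let $n$ be a multiple of $6$. There are instances with $n$ agents and $\mms_i=4$ for all $i$ such that
\begin{enumerate}[label=(\alph*)]
\item for goods, every allocation gives some agent a value of at most $3$;
\item for chores, every allocation gives some agent a cost of at least $5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=2n$. For half of the agents, the values of items $1,2,\dots,m$ repeat the pattern
\[
3,1,2,2,1,3\quad\text{in part (a)},\qquad 1,3,2,2,3,1\quad\text{in part (b)}.
\]
The other agents have the same pattern shifted by one item. There are exactly two ways to partition the cycle into pairs. Each agent values every pair in one of these partitions at $4$, and we call this partition her own. Hence all maximin shares equal $4$.

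In part (a), a value above $3$ requires at least two items. In part (b), any three consecutive items cost at least $5$, so a cost below $5$ allows at most two items. In either case, an allocation violating the statement must be one of the two partitions into pairs. For $n/2$ agents with a common valuation, this partition is not their own. To them, the pairs are worth $3,3,6,3,3,6,\dots$ in part (a) and cost $5,5,2,5,5,2,\dots$ in part (b). Only $n/3<n/2$ of the pairs are acceptable to these agents, a contradiction.
\end{proof}

\section{Optimal Guarantees}
\label{sec:main}

We now show that the bounds of Theorem~\ref{thm:impossibility} can always be met.

\begin{theorem}
\label{thm:goods}
For any number of agents and any goods on a cycle, there is an allocation with $v_i(A_i)\ge\frac34\cdot\mms_i$ for every agent $i$.
\end{theorem}

\begin{theorem}
\label{thm:chores}
For any number of agents and any chores on a cycle, there is an allocation with $v_i(A_i)\le\frac54\cdot\mms_i$ for every agent $i$.
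\end{theorem}

\subsection{A common model for goods and chores}

Fix a sign $\sigma\in\{1,-1\}$, which will be $1$ for goods and $-1$ for chores. The reader may assume that $\sigma=1$ throughout on a first reading.

\begin{definition}
A \emph{scale} is a nondecreasing function $g:\mathbb Z\to\mathbb R$ that takes every integer value and satisfies $g(z+m)=g(z)+n$ for all $z$. A \emph{piece} is an ordered pair $(y,z)$ of positions. An agent $i$ with scale $g_i$ \emph{likes} the piece $(y,z)$ if
\[
g_i(z)-g_i(y)\ge\sigma-\tfrac14,
\]
and \emph{dislikes} it otherwise. She \emph{undercuts} $(y,z)$ if she likes $(y,z-1)$.
\end{definition}

A liked piece remains liked if $y$ decreases or $z$ increases. Moreover, for each $y$ there is a smallest $z$ such that a given agent likes $(y,z)$.

\begin{proposition}
\label{prop:main}
For any $n$ agents with scales $g_1,\dots,g_n$, there are positions $x_0,\dots,x_n$ with $x_n=x_0+\sigma m$ such that the pieces $(x_0,x_1),\dots,(x_{n-1},x_n)$ can be assigned to distinct agents who like them.
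\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:goods} from Proposition~\ref{prop:main}]
If all maximin shares are zero, there is nothing to prove. Otherwise, an agent with maximin share zero is content with any arc, so we may replace her by a copy of an agent with a positive share. Rescale so that $\mms_i=1$, and lower the values of items until each arc in a fixed maximin partition of agent $i$ is worth exactly $1$.

Define $H_i:\mathbb Z\to\mathbb R$ by requiring that $H_i(z)-H_i(z-1)$ is the value of item $z$ and that $H_i$ vanishes at one boundary of this partition. Then $H_i$ is a scale. Apply Proposition~\ref{prop:main} with $\sigma=1$ and $g_i=H_i$. Each piece is worth at least $3/4$ to its recipient. In particular $x_0<x_1<\dots<x_n=x_0+m$, so the pieces form an allocation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chores} from Proposition~\ref{prop:main}]
If $m<n$, give each agent at most one chore. If $\mms_i=0$ for some $i$, give her all chores. Otherwise, each agent has a maximin partition into nonempty arcs. Rescale so that $\mms_i=1$, raise the costs of items until each of these arcs costs exactly $1$, and define $H_i$ as above. Apply Proposition~\ref{prop:main} with $\sigma=-1$ and the scales $g_i(z):=-H_i(-z)$, and let $y_t:=-x_t$. Then $y_n=y_0+m$, and the recipient $i$ of the $t$-th piece has $H_i(y_t)-H_i(y_{t-1})\le5/4$.

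The sequence $(y_t)$ need not be monotone, so let $y'_t:=\min\{y_n,\max_{u\le t}y_u\}$. This sequence is nondecreasing and runs from $y_0$ to $y_0+m$. Whenever $y'_{t-1}<y'_t$, we have $y_{t-1}\le y'_{t-1}$ and $y'_t\le y_t$. Cutting at the positions $y'_t$ therefore gives the desired allocation.
\end{proof}

The rest of this section is devoted to the proof of Proposition~\ref{prop:main}.

\subsection{Lags, stretches, and lists}

Suppose that we have chosen a position $x_0$ and further cuts $x_1,x_2,\dots$. We refer to $(x_{t-1},x_t)$ as \emph{piece $t$}. Adding an integer to a scale changes nothing, so we assume that $-1/4\le g_i(x_0)<3/4$ for all $i$. The \emph{lag} of agent $i$ at time $t$ is
\[
\lambda_i(t):=g_i(x_t)-\sigma t.
\]
For goods, it measures how far the $t$-th cut has run past the $t$-th boundary of her maximin partition. Agent $i$ likes piece $t$ if and only if $\lambda_i(t)\ge\lambda_i(t-1)-1/4$. In other words, a disliked piece lowers the lag by more than $1/4$. We will often use the following consequence.

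\begin{quote}
$(\ast)$ As long as an agent's lags stay in $(1/4,1]$, she dislikes at most two consecutive pieces. After a disliked piece her lag is less than $3/4$. If she dislikes two consecutive pieces, her lag before them is more than $3/4$.
\end{quote}

Call a position $z$ \emph{near} for agent $i$ if $g_i(z)$ is at distance at most $1/4$ from an integer.

\begin{lemma}
\label{lem:lag}
Suppose that agent $i$ does not undercut piece $t$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda_i(t-1)\le k+1/4$ for an integer $k$, then $\lambda_i(t)\le k$.
\item If $\lambda_i(t-1)<1/2$ and $\lambda_i(t)>0$, then the position $x_t-1$ is near for $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a position $c$ with $g_i(c)=\sigma t+k$. Agent $i$ likes $(x_{t-1},c)$, so $x_t\le c$.

For (b), take $c$ with $g_i(c)=\sigma t$. Since $\lambda_i(t)>0$, we have $c\le x_t-1$. Since $i$ dislikes $(x_{t-1},x_t-1)$, we get $0\le g_i(x_t-1)-\sigma t<\lambda_i(t-1)-1/4<1/4$.
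\end{proof}

The next lemma allows us to regroup several consecutive pieces.

\begin{lemma}
\label{lem:stretch}
Fix $x_p$ and $x_q$, where $\ell:=q-p\ge1$. Consider $\ell$ agents, each of whom is designated as being of one of the following kinds:
\begin{enumerate}[label=(\Alph*)]
\item $\lambda_i(p)\le1/4$ and $\lambda_i(q)\ge0$;
\item $\lambda_i(p)\le1$ and $\lambda_i(q)\ge3/4$;
\item $\lambda_i(p)\le1$ and $\lambda_i(q)>1/4$.
\end{enumerate}
Let $\rho$ be the number of agents of kind (C). Suppose that $\ell\ge3\rho$, or that $\ell\ge3\rho-1$ and every agent of kind (C) has $\lambda_i(p)<3/4$. Then $x_{p+1},\dots,x_{q-1}$ can be chosen so that pieces $p+1,\dots,q$ can be assigned to these agents, each of whom likes her piece.
\end{lemma}

\begin{proof}
For $t=p+1,\dots,q-1$, let $x_t$ be the smallest position such that a remaining agent likes piece $t$. Give the piece to such an agent, choosing one of kind (C) if possible. The last remaining agent $i$ receives piece $q$. She undercuts none of the earlier pieces, so if she is of kind (A) or (B), she likes piece $q$ by Lemma~\ref{lem:lag}(a).

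Suppose that she is of kind (C) and dislikes piece $q$. Then $\lambda_i(q-1)>1/2$, and Lemma~\ref{lem:lag}(a) shows that her lags at times $p,\dots,q$ all lie in $(1/4,1]$. She dislikes piece $q$ and the $\ell-\rho$ pieces given to agents of kinds (A) and (B). The other $\rho-1$ pieces separate these $\ell-\rho+1$ pieces into at most $\rho$ runs. By $(\ast)$, each run has length at most two, so $\ell\le3\rho-1$. If $\lambda_i(p)<3/4$, then a run beginning with piece $p+1$ has length at most one, so $\ell\le3\rho-2$. This contradicts the hypothesis in both cases.
\end{proof}

Finally, we need a way to postpone the decision of who receives which piece. Consider a family of \emph{slots}, each with a \emph{list} of agents. The family satisfies \emph{Hall's condition} if the lists of any $k$ slots together contain at least $k$ agents. It has \emph{slack} if they contain at least $k+1$ agents for every $k\ge1$.

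A family satisfying Hall's condition can be \emph{settled} as follows. While there are $k\ge1$ slots whose lists together contain exactly $k$ agents, match these slots to these agents using Hall's theorem. Then remove the slots from the family and strike the agents from all remaining lists.

\begin{lemma}
\label{lem:hall}
\begin{enumerate}[label=(\alph*)]
\item Settling produces a family with slack. Every agent on the list of a removed slot has been matched to some slot.
\item If a family has slack, then for every agent $i$, its slots can be filled by distinct listed agents other than $i$.
\item If we take a family with slack and either add a slot with a nonempty list or strike one agent from all lists, then Hall's condition holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that we remove a set $T$ of slots together with its $|T|$ agents. Applying Hall's condition to $T\cup T'$ shows that any other set $T'$ of slots retains at least $|T'|$ agents. Thus Hall's condition is preserved, and (a) follows. Part (c) is immediate from the definition of slack, and (b) follows from (c) and Hall's theorem.
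\end{proof}

\subsection{The procedure}
\label{sec:procedure}

We begin by deciding where to open the cycle.

\begin{definition}
A \emph{point start} is a position $z_0$. Its \emph{supporters} are the agents for whom $z_0$ is near. A \emph{double start} is a triple of positions $(z_0,z_1,z_2)$ such that some agent likes $(z_0,z_1)$ and a different agent likes $(z_1,z_2)$. Its \emph{supporters} are the agents who dislike both of these pieces.
\end{definition}

Choose a start with the largest number $s$ of supporters, preferring a double start in case of a tie. Let $\varepsilon:=1$ if it is a double start and $\varepsilon:=0$ otherwise. Every agent has a near position, so $s\ge1$. In particular, $n\ge3$ if $\varepsilon=1$. Set $x_0:=z_0$, and define
\[
\theta_i:=\min\{1/4,\ \lambda_i(0)+1/4\}\in[0,1/4].
\]

The procedure creates cuts $x_1,\dots,x_{n-1}$, together with a slot $t$ for each piece $t$. A slot is either \emph{open} and has a list, or \emph{closed} and has an \emph{owner}. Agents who own no slot are \emph{active}, and each active agent is either \emph{safe} or \emph{needy}. Intuitively, a safe agent is one who will accept the last piece if she is left with it.

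Open slots belong to one of two families: \emph{safe slots} list only safe agents, and \emph{needy slots} list only needy agents. Settling a family closes the slots that it removes, and the matched agents become their owners. At time $0$, the supporters are safe and all other agents are needy.

To measure progress, let $b$ be the number of safe agents minus the number of open safe slots. For a needy agent $j$, let $a_j$ be the number of open slots that list her, and define her \emph{balance} as
\[
\Phi_j:=a_j+b-s.
\]
Initially, $\Phi_j=0$. Settling does not change $b$, nor does it change $a_j$ for an agent $j$ who remains needy.

At each time $t=1,\dots,n-1$, we perform the following steps.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Let $x_t$ be the smallest position such that some active agent likes piece $t$.
\item If a needy agent likes piece $t$, create slot $t$ as a needy slot listing all needy agents who like it. Otherwise, create it as a safe slot listing all safe agents who like it. Settle its family.
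\item While some needy agent $i$ has $\lambda_i(t)\le1/4$, \emph{promote} her: strike her from all lists, declare her safe, and settle the needy family.
\item If there is a needy agent, and all needy agents have $\lambda_i(t)\ge3/4$, call $t$ a \emph{checkpoint}. If, in addition, there is an earlier checkpoint and the balance of some needy agent is lower than it was at the end of the previous checkpoint, perform a \emph{repair}.
\end{enumerate}

A repair works as follows. Call a slot created since the previous checkpoint \emph{releasable} if it is an open safe slot, or if it is closed and its owner $i$ has $\lambda_i(t)\le\theta_i$. Let $\tau$ be the last releasable slot; Lemma~\ref{lem:repair} will show that one exists. If slot $\tau$ is closed, its owner becomes active and safe. In either case, slot $\tau$ becomes an open needy slot. All slots among $\tau,\dots,t$ that are now open are needy slots, and we put every needy agent on each of their lists. We then settle the needy family.

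We say that the slots $\tau,\dots,t$ form a \emph{stretch}. The cuts inside a stretch will be moved at the very end, using Lemma~\ref{lem:stretch}. Until then, pieces and lags always refer to the original cuts.

A double start requires one modification, which concerns times $1$ and $2$. Choose $x_1$ and $x_2$ to minimize $x_1+x_2$, subject to the conditions that $x_2\le z_2$ and that two distinct needy agents like pieces $1$ and $2$, respectively. The pair $(z_1,z_2)$ satisfies these conditions. Create slots $1$ and $2$ as needy slots, each listing all needy agents who like its piece, and settle the needy family. Then perform Steps 3 and 4 for $t=2$, and continue as usual. For the purpose of computing balances, we regard slot $1$ as created at time $1$.

At the end of time $t$, the number of active agents exceeds the number of open slots by $n-t$, so Step 1 always has an agent to work with.

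\begin{lemma}
\label{lem:invariants}
The following statements hold at the end of each time $t\ge2\varepsilon$, and also just before a repair.
\begin{enumerate}[label=(I\arabic*)]
\item Both families of open slots have slack.
\item Every safe agent $i$ has $\lambda_i(t)\le\theta_i$.
\item Every needy agent $j$ has been needy since time $0$, undercuts none of the pieces $1,\dots,t$, and has $\lambda_j(u)\in(1/4,1]$ for $0\le u\le t$. In particular, $\theta_j=1/4$.
\item If a needy agent likes piece $u\le t$, then slot $u$ is open and lists her.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point start, the statements hold at time $0$ by the definition of supporters.

Consider a double start. A supporter $i$ dislikes both $(z_0,z_1)$ and $(z_1,z_2)$. As $x_2\le z_2$, this gives $\lambda_i(2)<\lambda_i(0)-1/2\le\theta_i$. Next, let $j$ be an agent who is still needy after the first settling. By Lemma~\ref{lem:hall}(b), slots $1$ and $2$ can be filled without her. If she undercut one of the two pieces, she could replace its recipient and we could decrease $x_1$ or $x_2$, contradicting their choice. So Lemma~\ref{lem:lag}(a) applies to $j$ for both pieces. Her lags are at most $1$, and if $\lambda_j(0)\le1/4$ or $\lambda_j(1)\le1/4$, then $\lambda_j(2)\le0$. Hence Step 3 establishes (I2) and (I3). Statements (I1) and (I4) follow from Lemma~\ref{lem:hall}.

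At an ordinary time $t$, no active agent undercuts piece $t$. Thus Lemma~\ref{lem:lag}(a) and Step 3 preserve (I2) and (I3), while Lemma~\ref{lem:hall} preserves (I1) and (I4).

Finally, consider a repair. The reactivated agent, if there is one, satisfies (I2), and the safe family keeps its slack. Before the repair, the needy agents outnumber the open needy slots. The repair adds one needy slot, and every modified list contains all needy agents. Hall's condition therefore holds for the needy family, and settling restores (I1) and preserves (I4).
\end{proof}

By (I1), every needy agent $j$ satisfies
\begin{equation}
\label{eq:needy}
\text{number of needy agents}\ \ge\ a_j+1.
\end{equation}

\subsection{Maintaining the balance}

Fix an agent $j$ who is currently needy. Divide the slots created so far into \emph{rounds} for $j$, ending a round at each piece that she likes. The last round may be incomplete. By $(\ast)$, a complete round has at most three slots, and every checkpoint is the end of a round.

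The \emph{gain} of a round is the change that it causes in $\Phi_j$, not counting repairs. For a complete round, it equals
\[
1-(\text{number of slots created as safe slots})+(\text{number of promotions}).
\]
For an incomplete round, the term $1$ is omitted. Note that every needy agent dislikes the piece of a slot created as a safe slot.

\begin{lemma}
\label{lem:rounds}
The first round for $j$, if complete, has gain at least $\varepsilon$, and gain at least $1$ if $j$ likes piece $1$. A later complete round has gain at least $-1$ if it begins immediately after a checkpoint, and gain at least $0$ otherwise.
\end{lemma}

\begin{proof}
Since $\lambda_j(0)<3/4$, agent $j$ likes piece $1$ or piece $2$ by $(\ast)$. So the first round contains at most one safe slot. It contains none if she likes piece $1$ or if we use a double start.

A later round contains at most two safe slots. Suppose that it contains two, namely $u+1$ and $u+2$, and that $u$ is not a checkpoint. It suffices to show that the round contains a promotion. We have $u\ge2$ in the case of a double start, so Step 4 was performed at time $u$. Hence some agent $k$ who is needy at time $u$ has $\lambda_k(u)<3/4$. Creating a safe slot does not affect the needy agents. Thus, if nobody is promoted at time $u+1$, then $k$ remains needy and dislikes both pieces. This gives $\lambda_k(u+2)<1/4$, so there is a promotion at time $u+2$.
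\end{proof}

The following lemma is the dichotomy described in the introduction. If no slot can be released, then the chosen start was not the best one.

\begin{lemma}
\label{lem:repair}
\begin{enumerate}[label=(\alph*)]
\item Whenever Step 4 calls for a repair, there is a releasable slot.
\item At the end of every checkpoint, the balance of each needy agent is at least the gain of her first round. In particular, it is at least $\varepsilon$.
\item Suppose that the slots of a stretch are eventually filled by distinct agents, each of whom owned or was listed on her slot when the stretch was formed. Then the cuts inside the stretch can be moved so that each of these agents receives a piece that she likes.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction over the checkpoints. At the first checkpoint there is no repair, and (b) follows from Lemma~\ref{lem:rounds}. Let $t'<t$ be consecutive checkpoints. By Lemma~\ref{lem:rounds}, each balance drops by at most $1$ between them. If no balance drops, there is nothing to prove, so suppose that the balance of $j$ drops. Lemma~\ref{lem:rounds} then determines the shape of her rounds between $t'$ and $t$:
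\begin{itemize}
\item The first of them has gain $-1$. It has two safe slots, $t'+1$ and $t'+2$, and no promotion.
\item Each of the others has gain $0$. It has either one safe slot and no promotion, or two safe slots and one promotion.
\end{itemize}
Nobody is reactivated between checkpoints. Hence an agent who is active at some time in this period has been active since the end of time $t'$.

(a) Suppose that no slot is releasable. Then slots $t'+1$ and $t'+2$ are closed, and their owners show that $(x_{t'},x_{t'+1},x_{t'+2})$ is a double start.

We claim that every currently active agent supports this start. Consider either of the two slots. If the agent was needy when the slot was created, she dislikes its piece because it is a safe slot. If she was safe and liked the piece, she was on its list, and by Lemma~\ref{lem:hall}(a) she would no longer be active. This proves the claim.

There are at least $b$ safe agents and, by \eqref{eq:needy}, at least $a_j+1$ needy agents. The induction hypothesis gives $\Phi_j\ge\varepsilon-1$. So the number of supporters of the new start is at least
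\[
a_j+1+b=\Phi_j+s+1\ge s+\varepsilon.
\]
If $\varepsilon=1$, this contradicts the maximality of $s$. If $\varepsilon=0$, it contradicts our preference for a double start.

(b) The repair either deletes an open safe slot or creates a safe agent, so it increases $b$ by $1$. It does not decrease $a_k$ for any agent $k$ who remains needy. Thus every balance is at least as high as it was at the end of time $t'$.

(c) We apply Lemma~\ref{lem:stretch} with $p=\tau-1$ and $q=t$. The agents who are placed on the lists by the repair are of kind (B), by (I3) and because $t$ is a checkpoint. Every other agent $i$ involved owns a closed slot among $\tau+1,\dots,t$. This slot is not releasable, so $\lambda_i(t)>\theta_i\ge0$. She was active at time $\tau-1$. If she was safe at that time, she is of kind (A) by (I2). If she was needy, then $\theta_i=1/4$, and she is of kind (C) by (I3).

It remains to bound the number $\rho$ of agents of kind (C). Each of them either owns a closed needy slot after $\tau$ or was promoted at a time in $\{\tau,\dots,t\}$. Charge her to the round for $j$ that contains this slot or this promotion. By (I4), agent $j$ dislikes the piece of a closed needy slot. In view of the shapes listed above, each round is therefore charged at most once, and a charged round has three slots. If all charged rounds lie within the stretch, then $\ell\ge3\rho$, as required.

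Otherwise, exactly one charged round begins before $\tau$. Since slot $\tau$ is releasable, $j$ dislikes piece $\tau$. So this round consists of the slots $\tau-1,\tau,\tau+1$, and $\ell\ge3\rho-1$. Agent $j$ likes piece $\tau+1$, so slot $\tau+1$ is open and the charge must come from a promotion. It follows that $\tau-1$ was created as a safe slot. Every agent of kind (C) was needy at that time and hence dislikes piece $\tau-1$. By $(\ast)$, her lag at time $\tau-1$ is less than $3/4$. The second hypothesis of Lemma~\ref{lem:stretch} is thus satisfied.
\end{proof}

\subsection{The last piece}
\label{sec:last}

We are now ready to close the cycle.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Run the procedure through time $n-1$, and set $x_n:=x_0+\sigma m$, so that $\lambda_i(n)=\lambda_i(0)$ for all $i$. Suppose first that some active agent likes piece $n$. Give it to her, and fill the open slots without her using Lemma~\ref{lem:hall}(b). Outside the stretches, each agent likes the piece of her slot. The stretches are disjoint, and we redivide each of them by Lemma~\ref{lem:repair}(c). This proves the proposition.

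Assume from now on that all active agents dislike piece $n$. A safe agent would like it by (I2), so there are no safe agents. By (I1) there are no open safe slots either, and $b=0$. Let $Z$ be the set of needy agents, which is nonempty. Statement $(\ast)$ applies to every agent in $Z$ at all times $0,\dots,n$.

If an agent $j\in Z$ has an incomplete round, then by $(\ast)$ it consists of slot $n-1$ alone. Its gain is at least $-1$, and is negative only if $n-1$ is a safe slot and nobody is promoted at time $n-1$. In that event, the needy agents at time $n-2$ are exactly those in $Z$. They all dislike pieces $n-1$ and $n$, so $n-2$ is a checkpoint by $(\ast)$. Hence an incomplete round, like a complete one, can have negative gain only if it begins immediately after a checkpoint. We distinguish two cases.

\emph{Case 1}: There is a checkpoint. Let $t$ be the last one. The position $x_t$ is near for every agent in $Z$, so $|Z|\le s$. By \eqref{eq:needy}, the final balance of each $j\in Z$ is
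\[
\Phi_j=a_j-s\le|Z|-1-s\le-1.
\]
If $t=n-1$, this contradicts Lemma~\ref{lem:repair}(b). Otherwise, some $j\in Z$ has $\lambda_j(n-1)<3/4$. She dislikes piece $n$, so $\lambda_j(0)=\lambda_j(n)<1/2$. Since $\lambda_j(1)>1/4$, she likes piece $1$. By Lemmas~\ref{lem:rounds} and~\ref{lem:repair}(b), her balance at the end of time $t$ is at least $1$. Afterwards it drops by at most $1$, which is again a contradiction.

\emph{Case 2}: There is no checkpoint, and hence no repair. The supporters now own slots, so some slot is closed. Let $r+1$ be the first closed slot. All safe slots are closed, so they come after slot $r$.

We first show that each $j\in Z$ likes at least $s$ of the pieces $r+1,\dots,n-1$. Since $b$ has gone from $s$ to $0$, the number of safe slots is $s$ plus the number of promotions. Now add up the gains of those rounds for $j$ that contain a slot after $r$. These rounds contain all safe slots, so the sum is at most the number of pieces after $r$ that she likes, minus $s$. Every gain is nonnegative, and the claim follows.

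Next, let $F:=\{j\in Z:\lambda_j(r)<3/4\}$. By (I4), an agent $j\in F$ dislikes piece $r+1$, so $\lambda_j(r+1)<1/2$. She therefore likes piece $r+2$, which implies that $r+2\le n-1$. By (I3) and Lemma~\ref{lem:lag}(b), the position $x_{r+2}-1$ is near for her. Consequently, $|F|\le s$.

Finally, we move the opening of the cycle from $x_0$ to $x_r$. Delete the open slots $1,\dots,r$, which preserves slack, and discard $x_n$. Perform Steps 1 and 2 for $t=n,\dots,n+r-1$, and set $x_{n+r}:=x_r+\sigma m$. (If $r=0$, nothing changes.) Let $Z'\subseteq Z$ be the set of agents who are still active. They outnumber the open slots by one, so $Z'$ is nonempty.

Each agent in $Z'$ likes at least $s$ of the pieces $r+1,\dots,n-1$, and the corresponding slots are still open by Lemma~\ref{lem:hall}(a). Hence $|Z'|\ge s+1>|F|$, and we can choose $j\in Z'\setminus F$. She undercuts none of the new pieces, so Lemma~\ref{lem:lag}(a) gives $\lambda_j(n+r-1)\le1$. On the other hand, $\lambda_j(n+r)=\lambda_j(r)\ge3/4$. Thus she likes piece $n+r$. Give it to her and fill the open slots without her. The positions $x_r,\dots,x_{n+r}$ then satisfy the proposition.
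\end{proof}

\section{Computing the Allocations}
\label{sec:computing}

\subsection{Cycles}

The proof above is constructive. We assume that the values of the items are given as rational numbers.

\begin{theorem}
The allocations in Theorems~\ref{thm:goods} and~\ref{thm:chores} can be computed in polynomial time.
\end{theorem}

\begin{proof}
A maximin partition can be found by trying each of the $m$ ways to open the cycle and applying dynamic programming to the resulting path. This yields the scales.

To find the best start, we may assume that $0\le z_0<m$. A double start with a supporter has $n\ge3$. In that case a piece $(y,z)$ is liked by everyone if $z\ge y+m$, and by no one if $z\le y-m$. So we need only consider $|z_1-z_0|<m$ and $|z_2-z_1|<m$, which leaves $O(m^3)$ starts. Similarly, every cut made by the procedure lies within distance $O(m)$ of the preceding one.

A family of slots can be settled using bipartite matching. The procedure and its continuation in Section~\ref{sec:last} create fewer than $2n$ slots, with at most $n$ promotions and one repair for each. Finally, the stretches are redivided by the greedy rule of Lemma~\ref{lem:stretch}.
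\end{proof}

\subsection{Graphs with one cycle}

Suppose now that the goods are the vertices of a connected graph with exactly one cycle. Both the allocation and the partitions defining the maximin share must consist of connected sets. We combine Theorem~\ref{thm:goods} with the method of \citet{BouveretCeEl17} for trees.

\begin{corollary}
For goods on a connected graph with exactly one cycle, there is a connected allocation giving each agent at least $3/4$ of her maximin share.
\end{corollary}

\begin{proof}
As before, we may assume that all maximin shares are positive. We prove by induction on $n$ that if each agent $i$ has $n$ disjoint connected sets worth at least $\mu_i>0$ each, then there is a connected allocation giving her at least $3\mu_i/4$. This is trivial for $n=1$. For a vertex $w$ outside the cycle, let $T_w$ consist of $w$ and all vertices that it separates from the cycle.

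Suppose that some $T_w$ is worth at least $\mu_i$ to some agent $i$. Choose such a set $T_w$ that is inclusion-minimal, and give it to that agent. By minimality, any of another agent's sets that meets $T_w$ must contain $w$. So she keeps at least $n-1$ sets, and the induction hypothesis applies to the remaining graph.

Otherwise, extend each agent's sets to a partition of the graph into connected sets. No part lies inside a set $T_w$, so every part meets the cycle. Each vertex outside the cycle then belongs to the same part as the cycle vertex from which it hangs. Contract every hanging tree into its cycle vertex. On the resulting cycle, the maximin share of agent $i$ is at least $\mu_i$, and Theorem~\ref{thm:goods} completes the proof.
\end{proof}

\section{Conclusion and Future Work}

We have determined the optimal maximin share guarantees on cycles, namely $3/4$ for goods and $5/4$ for chores. The extremal instances use only two valuations, so allowing arbitrarily many different valuations does not worsen either guarantee.

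A natural next question is whether the factor $3/4$ extends to all cacti, where several cycles interact through cut vertices. It would also be interesting to find the optimal factor for each fixed number of agents, and to understand how much the guarantees improve when every item is worth only a small fraction of the maximin share.

\end{document}
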